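\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\QI}{\operatorname{QI}}
\newcommand{\Basin}{\operatorname{Basin}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Diffeomorphisms with quasi-isometric center]{Maximal entropy measures of diffeomorphisms with quasi-isometric center}
\author{Claude}
\date{Autonomous unpublished manuscript}

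\begin{document}

\begin{abstract}
We count the maximal entropy measures of partially hyperbolic $C^1$ diffeomorphisms that act quasi-isometrically on a 1-dimensional center foliation. Suppose that the center-stable and center-unstable foliations are minimal and that the center foliation has no global section. Then either there is a unique maximal measure and the diffeomorphism preserves a length along the center, or there are exactly two ergodic maximal measures, with center exponents of opposite signs. This extends the dichotomy of Ures, Viana and Yang from 3-dimensional nilmanifolds to any dimension and to non-compact center leaves.

We also prove that every transitive diffeomorphism with quasi-isometric 1-dimensional center has at most three ergodic maximal measures. This bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

By the variational principle, the topological entropy of a diffeomorphism of a compact manifold is the supremum of the entropies of its invariant probability measures. A measure that attains the supremum is called a \emph{maximal measure}. A transitive hyperbolic set has exactly one \cite{Bo}. In the presence of a center direction there may be several, and one would like to know how many, and what decides their number.

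For accessible diffeomorphisms of 3-manifolds whose center leaves are circles, the number of ergodic maximal measures is finite \cite{HHTU}. Ures, Viana and Yang \cite{UVY} proved that a $C^2$ partially hyperbolic diffeomorphism of a 3-dimensional nilmanifold other than $\TT^3$ either is a rotation extension with a unique maximal measure, or has exactly two ergodic ones. Gan, Tong and Yang \cite{GTY} brought this circle of results down to class $C^1$. On $\TT^3$, bounds are known under various additional hypotheses \cite{RT,TC,CC}, and Crisostomo and Cubas \cite{CC} ask whether transitivity alone implies that there are at most three.

For non-compact center leaves, the dichotomy was proved in \cite{BFT,CP} for accessible $C^2$ discretized Anosov flows whose two strong foliations are minimal. Crovisier and Poletti \cite[Questions~1 and~2]{CP} ask whether it holds without accessibility and minimality. Buzzi, Crovisier, Poletti and Tahzibi have announced a dichotomy for what they call irreducible discretized Anosov flows \cite{BCPT}.

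Here we work in a class, taken from \cite{CP}, that contains both circle bundles and discretized Anosov flows: the diffeomorphisms with \emph{quasi-isometric center}, for which the iterates of a center arc have bounded length. We assume neither accessibility nor minimality of the strong foliations. Precise definitions are given in Section~\ref{s.results}.

\begin{main}\label{main.dichotomy}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with quasi-isometric 1-dimensional center. Suppose that its center-stable and center-unstable foliations are minimal and that its center foliation has no global section. Then
\begin{itemize}
\item[(a)] either $f$ has a unique maximal measure, in which case $f$ is isometric type and the measure has full support and zero center exponent;
\item[(b)] or $f$ has exactly two ergodic maximal measures, one with negative and one with positive center exponent.
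\end{itemize}
\end{main}

The hypotheses hold for every partially hyperbolic diffeomorphism of a 3-dimensional nilmanifold other than $\TT^3$. They also hold for every discretization of a transitive Anosov flow that is not orbit equivalent to a suspension (Corollary~\ref{c.examples}). The latter case overlaps with the announcement \cite{BCPT}, and we claim no priority for it.

The hypothesis on global sections cannot simply be dropped: the product of an Anosov map with a circle diffeomorphism may have infinitely many ergodic maximal measures. For transitive maps, however, there is a universal bound.

\begin{main}\label{main.transitive}
Every transitive $C^1$ partially hyperbolic diffeomorphism $f$ with quasi-isometric 1-dimensional center has at most three ergodic maximal measures. Moreover:
\begin{itemize}
\item[(a)] if $f$ preserves an orientation of the center bundle, it has at most two;
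\item[(b)] if $f$ has no $su$-section, for instance if it is accessible, then it has either a unique maximal measure, with zero center exponent, or exactly two ergodic ones, with non-zero center exponents of opposite signs.
\end{itemize}
\end{main}

This answers the question of \cite{CC}; it appears to be new even for smooth skew products of $\TT^3$. The bound three is attained by the transitive Kan-type skew products of \cite{CGS}. These have two invariant tori whose area measures are maximal with negative center exponent, and the twin construction of \cite{HHTU} gives a third maximal measure. We do not know whether Theorem~\ref{main.transitive} remains true without the quasi-isometry assumption, which our proof uses throughout.

Several ingredients are borrowed. The reference measures of Section~\ref{s.prelim} follow Hamenst\"adt \cite{Ha} and Climenhaga, Pesin and Zelerowicz \cite{CPZ}; see also \cite{BFT,BSYY}. Hyperbolic measures are handled by the Hopf argument, as in \cite{BV,UVY}. Uniqueness of minimal laminations in Theorem~\ref{main.dichotomy} comes from Guelman and Martinchich \cite{GM}. The main work lies in Sections~\ref{s.neutral} and~\ref{s.AB}. In the first, time averages of the lengths of center arcs take the place of the invariance principle of \cite{AV,CP}. In the second we bound the number of maximal measures that lie on, and between, invariant hypersurfaces.

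\section{Statement of results}\label{s.results}

\subsection{Objects}

Let $M$ be a closed connected manifold. A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if it has a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero bundles, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. We always assume that $\dim E^c=1$. The \emph{center exponent} of an ergodic measure is $\lambda^c(\mu)=\int\log\|Df|_{E^c}\|\,d\mu$. Its \emph{basin} is the set of points whose forward time averages converge to it.

We say that $f$ has \emph{quasi-isometric center} if there are invariant foliations $\cF^{cs}$ and $\cF^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, and a constant $L\geq1$ such that
\begin{equation}\label{eq.QI}
|J|\le 1\quad\Longrightarrow\quad |f^n(J)|\le L\ \text{ for all } n\in\ZZ
\end{equation}
for every center arc $J$. Here a \emph{center arc} is a locally injective path in a leaf of $\cF^c=\cF^{cs}\cap\cF^{cu}$, and $|J|$ is its length. Thus the iterates of any center arc have bounded length, and all iterates of an arc longer than $L$ are longer than $1$.

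Let $\QI(M)$ be the set of such diffeomorphisms for which $\cF^{cs}$ and $\cF^{cu}$ are minimal. It contains the transitive ones (Lemma~\ref{l.minimal}). The strong foliations are denoted by $\cF^s$ and $\cF^u$, and $\cF^*_r(x)$ is the open ball of radius $r$ about $x$ in its leaf. A set is \emph{$u$-saturated} if it is a union of leaves of $\cF^u$; likewise for $s$, and \emph{$su$-saturated} means both.

Let $\hat M$ be $M$ if $E^c$ is orientable, and the orientation cover of $E^c$ otherwise. Let $\phi_t$ be the unit speed flow along the oriented center leaves of $\hat M$. A \emph{global section} is a compact set $\Sigma\subset\hat M$ such that $(x,t)\mapsto\phi_t(x)$ is a surjective local homeomorphism from $\Sigma\times\RR$ to $\hat M$.

An \emph{$su$-section} is a non-empty compact invariant $su$-saturated subset of $M$ that meets every compact center arc in a finite set. We shall see that it is a closed topological hypersurface, and that it lifts to a global section.

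A \emph{center measure} is a choice of a locally finite measure on each center leaf. It is \emph{invariant} if it is preserved by $f$ and by the stable and unstable holonomies. A \emph{gap} is a maximal non-degenerate closed center arc of measure zero. We call $f$ \emph{isometric type} if it has an invariant center measure without atoms that is positive on every non-degenerate center arc.

\subsection{Main results}

Theorem~\ref{main.dichotomy} and part of Theorem~\ref{main.transitive} will be deduced from the next result. It extends the description in \cite[Theorem~C]{UVY}.

\begin{main}\label{main.structure}
Let $f\in\QI(M)$ have no $su$-section. Then one of the following holds.
\begin{itemize}
\item[(a)] There is a unique maximal measure, and its center exponent is zero. If $f$ is accessible, or if there is no global section, then $f$ is isometric type and this measure has full support.
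\item[(b)] There are finitely many ergodic maximal measures, all with non-zero center exponent. The map $\mu\mapsto\supp\mu$ is a bijection from those with negative (respectively, positive) exponent onto the minimal non-empty compact invariant $u$-saturated (respectively, $s$-saturated) sets.
\end{itemize}
\end{main}

Let $\cD$ be the set of $f\in\QI(M)$ that have no $su$-section, exactly one ergodic maximal measure $\Gamma^-(f)$ with $\lambda^c\le0$, and exactly one ergodic maximal measure $\Gamma^+(f)$ with $\lambda^c\ge0$. It contains the diffeomorphisms of Theorems~\ref{main.dichotomy} and~\ref{main.transitive}(b).

\begin{main}\label{main.continuity}
In the $C^1$ topology, the topological entropy is continuous on $\QI(M)$, and the maps $\Gamma^+$ and $\Gamma^-$ are weak$^*$ continuous on $\cD$.
\end{main}

A \emph{discretized Anosov flow} is a partially hyperbolic diffeomorphism of the form $f(x)=\varphi_{\tau(x)}(x)$, where $\varphi$ is a topological Anosov flow and $\tau>0$ is continuous.

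\begin{corollary}\label{c.examples}
The dichotomy of Theorem~\ref{main.dichotomy} holds for a $C^1$ partially hyperbolic diffeomorphism $f$ in each of the following cases.
\begin{itemize}
\item[(i)] There is an invariant center foliation forming an oriented circle bundle with non-zero real Euler class, and the quotient map is transitive. This covers all $f$ on 3-dimensional nilmanifolds other than $\TT^3$. In case (a), $f$ is conjugate to an extension of the quotient map by circle isometries.
\item[(ii)] $f$ is a discretized Anosov flow, and $\varphi$ is transitive and not orbit equivalent to a suspension. In case (a), $f$ is the time-one map of a continuous reparametrization of $\varphi$.
\end{itemize}
\end{corollary}

\section{Preliminaries}\label{s.prelim}

We use an adapted metric, so that $f$ expands the leaf distance $d^u$ by a factor at least $\lambda>1$. Every statement about $\cF^u$ has a counterpart for $\cF^s$, obtained by passing to $f^{-1}$. Constants $C$ and $c$ may change from line to line.

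\subsection{Invariant holonomies}

The next fact is known (see \cite[Lemma~1.1]{BW}); we recall the argument.

\begin{lemma}\label{l.minimal}
If $f$ is transitive and has invariant foliations $\cF^{cs}$ and $\cF^{cu}$, then they are minimal.
\end{lemma}

\begin{proof}
Given a small $\eps>0$ there is $\delta>0$ such that, for every non-empty compact $\cF^{cu}$-saturated set $K$, the $\delta$-neighborhood of $f(\cF^s_\eps(K))$ lies in $\cF^s_\eps(f(K))$. Since $f$ is transitive and $M$ is connected, there is $n$ such that any two points are joined by a $\delta$-pseudo-orbit with exactly $n$ steps. Starting from $f^{-n}(K)$ we get $\cF^s_\eps(K)=M$. As $\eps$ is arbitrary, $K=M$.
\end{proof}

From now on $f\in\QI(M)$. Transversality and compactness give the following lifting property. For every $R>0$ and every small $\eps>0$ there is $\delta>0$ such that:
\begin{itemize}
\item[(L)] if $\sigma:[0,1]\to M$ is a path of length at most $R$ in a leaf of $\cF^{cs}$, and $q\in\cF^u_\delta(\sigma(0))$, then there is a unique path $\sigma_q$ in $\cF^{cs}(q)$ that starts at $q$ and satisfies $\sigma_q(t)\in\cF^u_\eps(\sigma(t))$ for all $t$.
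\end{itemize}
The map $q\mapsto\sigma_q(1)$ is a \emph{$cs$-holonomy}. It is a composition of a number, bounded in terms of $R$, of \emph{local holonomies}. These are the projections along center-stable plaques between unstable plaques of a small product box.

Let $J$ be a center arc starting at $x$, and let $y\in\cF^u(x)$. By \eqref{eq.QI}, property (L) applies to $f^{-n}(J)$ and $f^{-n}(y)$ when $n$ is large. Iterating forward, we see that $J$ slides along unstable leaves to a center arc starting at $y$. This defines the \emph{unstable holonomy}, a homeomorphism between the universal covers of $\cF^c(x)$ and $\cF^c(y)$. It commutes with $f$ and depends continuously on $x$ and $y\in\cF^u_{loc}(x)$; see \cite[Section~2]{GM}. Stable holonomies are defined in the same way.

We need two results of Guelman and Martinchich \cite[Section~3]{GM}. Invariance under $f$ is not required in either of them.

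\begin{proposition}\label{p.GM}
Let $f\in\QI(M)$.
\begin{itemize}
\item[(a)] There is $L_1$ such that every non-empty compact $u$-saturated set meets the interior of every center arc of length $L_1$.
\item[(b)] If $E^c$ is orientable and $\cF^u$ has more than one minimal set, then there is a global section.
\end{itemize}
\end{proposition}

\subsection{Orientation and long boxes}\label{ss.orientation}

Call $f$ \emph{oriented} if it preserves an orientation of $E^c$. In general $f$ has a lift $\hat f$ to $\hat M$ that commutes with the deck group, and every even iterate $g$ of $\hat f$ is oriented. The lifted foliations $\cF^{cs}$ and $\cF^{cu}$ are still minimal. Indeed, a minimal set projects onto $M$, so together with its image under the deck group it covers the connected manifold $\hat M$, and two minimal sets are equal or disjoint. Hence $g\in\QI(\hat M)$.

Maximal measures of $f$ lift to maximal measures of $g$. If $N$ is an $su$-section for $g$, the $f$-orbit of its projection is an $su$-section for $f$. If the recurrent points of $f$ are dense, so are those of $g$.

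Suppose now that $f$ is oriented. Take $p\in M$, a small $r$, and $U=\cF^u_r(p)$, $S=\cF^s_r(p)$. For $(a,b)\in U\times S$, let $[a,b]$ be the point of $\cF^{cs}_{loc}(a)\cap\cF^u_{loc}(b)$. The map
$$
U\times S\times\RR\to M,\qquad (a,b,t)\mapsto\phi_t([a,b]),
$$
is a local homeomorphism, which we call a \emph{long box}. We pull back sets and measures by it without changing notation. The lines $\{y\}\times\RR$, $y\in U\times S$, are its \emph{fibers}. Unstable leaves pull back to graphs over the sets $U\times\{b\}$, and stable leaves to graphs over the sets $\{a\}\times S$.

Given a base point $y_0=(a_0,b_0)$ and $y=(a,b)$, let $\Psi_y$ be the stable holonomy from the fiber over $y_0$ to the fiber over $(a_0,b)$, followed by the unstable holonomy to the fiber over $y$. These maps are continuous coordinates on the long box, and in them every $su$-saturated set is a product $U\times S\times E$.

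In particular, an $su$-section is a closed topological hypersurface, which coincides near each of its points $x$ with $\cF^s_{loc}(\cF^u_{loc}(x))$. By Proposition~\ref{p.GM}(a) it is a global section. Likewise, an invariant center measure depends weak$^*$ continuously on the fiber.

\subsection{Reference measures}

\begin{lemma}\label{l.holonomy}
For every $\eps>0$ there is $\delta>0$ such that, for every local holonomy $H$, all $p,q$ in its domain and all $n\ge0$,
$$
d^u(f^np,f^nq)<\delta\quad\Longrightarrow\quad d^u(f^nHp,f^nHq)<\eps .
$$
\end{lemma}

\begin{proof}
We may take $\eps$ small. Join $p$ to $Hp$ by a path $\sigma$ made of a short stable arc and a short center arc. By \eqref{eq.QI}, the length of $f^n\sigma$ is bounded independently of $n$. Use (L) to lift $f^n\sigma$ to a path $\sigma'$ starting at $f^nq$. Then $f^{-n}\sigma'$ is a center-stable path from $q$ with $f^{-n}\sigma'(t)\in\cF^u_\eps(\sigma(t))$. It stays in the plaque of $q$, so it ends at $Hq$. Thus $f^nHq=\sigma'(1)\in\cF^u_\eps(f^nHp)$.
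\end{proof}

For a bounded subset $A$ of an unstable leaf, let $Z_n(A)$ be the least number of unstable balls of radius $1$ needed to cover $f^n(A)$.

\begin{lemma}\label{l.growth}
There is $h\geq 0$ such that for every $r>0$ there is $C_r$ with
$$
C_r^{-1}e^{nh}\le Z_n(\cF^u_r(x))\le C_re^{nh}\quad\text{for all } x\in M,\ n\ge0.
$$
Moreover, $h_{top}(f)\le h$.
\end{lemma}

\begin{proof}
An unstable ball of radius $1$ is covered by a bounded number of sets of diameter less than $\delta$. So Lemma~\ref{l.holonomy} gives $Z_n(H(A))\le CZ_n(A)$ for local holonomies $H$. By minimality of $\cF^{cs}$ and compactness, every point is joined to every ball $\cF^u_{r/2}(x)$ by a center-stable path of length bounded in terms of $r$. Hence every unstable ball of radius $1$ is covered by a bounded number of images of subsets of $\cF^u_r(x)$, under compositions of boundedly many local holonomies. It follows that $Z_n(\cF^u_r(x))$ is comparable to $Z_n=\sup_yZ_n(\cF^u_1(y))$, with constants depending only on $r$.

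Clearly $Z_{n+k}\le Z_nZ_k$. On the other hand, $f^n(\cF^u_1(x))$ contains at least $cZ_n$ points at mutual leaf distance at least $4$. The unit balls about them lie in $f^n(\cF^u_2(x))$, and no unit ball meets the $f^k$-images of two of them. Thus $Z_{n+k}\ge cZ_nZ_k$. Fekete's lemma now gives $h$ with $e^{nh}\le Z_n\le c^{-1}e^{nh}$.

Fix $\eps>0$, a small product box and an unstable plaque $D$ of it. Choose at most $Ce^{nh}$ points $p_i\in D$ such that the points $f^np_i$ are $\delta$-dense in $f^n(D)$. By Lemma~\ref{l.holonomy}, each point of the box stays, up to time $n$, within $\eps$ of the orbit of a point of some plaque $\cF^{cs}_{loc}(p_i)$. Such a plaque is covered by the stable balls of radius $\eps$ through the points of a bounded number of center arcs of length $1$. By \eqref{eq.QI}, each of these arcs can be cut into at most $(n+1)L/\eps+1$ pieces whose iterates up to time $n$ have length at most $\eps$. So there is an $(n,3\eps)$-spanning set with at most $C(n+1)e^{nh}$ points, and $h_{top}(f)\le h$.
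\end{proof}

For a subset $A$ of an unstable leaf, put $m^u(A)=\sup_Nm_N(A)$, where
$$
m_N(A)=\inf\Big\{\sum_ie^{-n_ih}:\ A\subset\bigcup_if^{-n_i}(\cF^u_1(x_i)),\ n_i\ge N\Big\}.
$$
This is a metric outer measure, and so a Borel measure, on each leaf. Its stable counterpart is denoted by $m^s$.

\begin{proposition}\label{p.reference}~
\begin{itemize}
\item[(a)] $m^u(f(A))=e^hm^u(A)$.
\item[(b)] For each $r>0$, the numbers $m^u(\cF^u_r(x))$ are bounded away from $0$ and $\infty$.
\item[(c)] $m^u(H(A))\le Cm^u(A)$ for every local holonomy $H$. In particular, all $cs$-holonomies preserve the class of $m^u$.
\item[(d)] For a Borel set $A$, the function $P\mapsto m^u(A\cap P)$ is Borel on the plaques $P$ of any foliation box.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is immediate, and (c) follows from Lemma~\ref{l.holonomy}. The upper bound in (b) follows from Lemma~\ref{l.growth}. For the lower bound, a cover of a closed ball $D$ has a finite subcover, and then, for large $n$,
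$$
ce^{nh}\le Z_n(D)\le\sum_iZ_{n-n_i}\le Ce^{nh}\sum_ie^{-n_ih}.
$$
For (d), we may use closed plaques. If $A$ is compact, a finite cover of $A\cap P$ can be moved to a cover of $A\cap P'$ for all nearby plaques $P'$. So $m_N(A\cap P)$ is upper semi-continuous in $P$, and $m^u(A\cap P)$ is Borel. The monotone class theorem gives the general case.
\end{proof}

\subsection{Partial entropy and $u$-states}

For every invariant probability measure $\mu$ there is a measurable partition $\xi$, refined by $f^{-1}\xi$, whose atoms are contained in unstable plaques and contain a leafwise neighborhood of almost every point \cite{LS,Y}. The \emph{partial entropy} $h^u(\mu)=H_\mu(f^{-1}\xi\mid\xi)$ does not depend on $\xi$.

We use the following formula \cite[Theorem~A and its corollaries]{HHW}. Let $\mu$ be ergodic, and let $\cP$ and $\cB$ be finite partitions of small diameter with $\mu$-null boundaries. Let $\eta$ be obtained by cutting the atoms of $\cB$ along local unstable leaves, and write $\cP^N=\bigvee_{i=0}^{N-1}f^{-i}\cP$. Then
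\begin{equation}\label{eq.HHW}
h^u(\mu)=\lim_{N\to\infty}\frac1NH_\mu(\cP^N\mid\eta)\le h_\mu(f).
\end{equation}

We call an invariant probability measure a \emph{$u$-state} if its conditional measures on unstable plaques are absolutely continuous with respect to $m^u$. The \emph{$s$-states} are defined with $m^s$. Backward time averages are constant on unstable leaves, so almost every ergodic component of a $u$-state is a $u$-state.

\begin{proposition}\label{p.states}~
\begin{itemize}
\item[(a)] $h^u(\mu)\le h$ for every invariant $\mu$, with equality if and only if $\mu$ is a $u$-state.
\item[(b)] The conditional measures of a $u$-state on plaques are the normalized restrictions of $m^u$. In particular, its support is $u$-saturated.
\item[(c)] Every non-empty compact invariant $u$-saturated set carries an ergodic $u$-state.
\item[(d)] $h=h_{top}(f)$, and every $u$-state is a maximal measure.
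\end{itemize}
\end{proposition}

\begin{proof}
For (a) and (b) we follow the classical argument of \cite{LS,LY}. Let $\mu_x$ be the conditional measures on $\xi$. Put $q(x)=m^u(\xi(x))$, which is positive and finite almost everywhere, and let $m_x$ be the normalized restriction of $m^u$ to $\xi(x)$. Write $\xi_n=f^{-n}\xi$. Then
\begin{equation}\label{eq.conformal}
-\log m_x(\xi_n(x))=nh+\log q(x)-\log q(f^nx).
\end{equation}
The left-hand side is non-negative, so $\log q\circ f-\log q$ is bounded above. Its time averages vanish, by recurrence, and hence so does its integral. Therefore
$$
n\big(h^u(\mu)-h\big)=\int\log\frac{m_x(\xi_n(x))}{\mu_x(\xi_n(x))}\,d\mu(x)\le0
$$
by Jensen's inequality. If equality holds, then $\mu_x$ and $m_x$ agree on the atoms of every $\xi_n$, so $\mu_x=m_x$. By invariance the same holds for the partitions $f^n\xi$, whose atoms exhaust almost every leaf. Thus the conditional measures on plaques are normalized restrictions of $m^u$.

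Conversely, let $\mu$ be a $u$-state. By the martingale theorem, the ratio $\mu_x(\xi_n(x))/m_x(\xi_n(x))$ has a positive finite limit almost everywhere. Now $-\log\mu_x(\xi_n(x))$ is a Birkhoff sum of a non-negative function with integral $h^u(\mu)$. So \eqref{eq.conformal} and recurrence give $h^u(\mu)=h$. This proves (a) and (b).

For (c), take an unstable ball $D$ of radius $1$ in the given set, and put
$$
\nu_k=f^k_*(m^u|_D)=e^{-kh}m^u|_{f^k(D)}.
$$
Consider a small open product box $U\times\Sigma$, where $U$ is an unstable plaque and $\Sigma$ a center-stable one. Let $\theta_k$ be $e^{-kh}$ times the counting measure on the set of unstable plaques that meet $f^k(D)$. These plaques lie in the $f^k$-image of a ball of radius $2$, so the mass of $\theta_k$ is bounded. By Proposition~\ref{p.reference}(c), $\nu_k\le C\,m^u|_U\times\theta_k$ on the box. Hence every accumulation point of the averages of the $\nu_k$ is bounded on the box by a measure of the form $m^u|_U\times\theta$. After normalization it is a $u$-state. Take an ergodic component.

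Finally, an ergodic $u$-state satisfies $h=h^u(\mu)\le h_\mu(f)\le h_{top}(f)\le h$. This gives (d).
\end{proof}

In particular, the growth rates for $f$ and $f^{-1}$ coincide. The reference measures of the map $g$ of Section~\ref{ss.orientation} are, up to bounded factors, the lifts of those of $f$. So $u$-states of $f$ lift to $u$-states of $g$.

The first case of the next lemma is due to Ledrappier and Young \cite{LY} in class $C^2$, and to Gan, Tong and Yang \cite{GTY} in class $C^1$. We include a short proof that covers both cases.

\begin{lemma}\label{l.entropy}
Let $\mu$ be ergodic. If $\lambda^c(\mu)\le0$, or if $\mu$ is carried by an $su$-section, then $h^u(\mu)=h_\mu(f)$.
\end{lemma}

\begin{proof}
Take $\cB$ and $\eta$ as in \eqref{eq.HHW}, with each atom of $\cB$ well inside a foliation box for $\cF^u$. Cutting these atoms along dyadic cubes of side $2^{-j}$ in the transverse coordinate, we get finite partitions $\eta_j$ increasing to $\eta$. There are $r>0$ and $C_0$, independent of $j$, and numbers $\rho_j>0$, such that the $\rho_j$-neighborhood of any ball $\cF^u_r(x)$ meets at most $C_0$ atoms of $\eta_j$. Take $\cP$ with diameter much smaller than $r$.

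Suppose that $\lambda^c(\mu)\le0$ and fix $\eps>0$. Let $G_n$ be the set of points $x$ with $\|Df^k|_{E^c(x)}\|\le e^{\eps n}$ for all $0\le k\le n$. Then $\mu(G_n)\to1$. Let $\cC_n$ be a partition with diameter at most $e^{-3\eps n}$ and at most $Ce^{3\eps n\dim M}$ atoms.

Take $x\in G_n$ and $y\in\cC_n(x)$. There are $w\in\cF^c_{loc}(x)$ and $z\in\cF^s_{loc}(w)$ with $y\in\cF^u_{loc}(z)$, all within $Ce^{-3\eps n}$ of $x$. By induction on $k$ and the uniform continuity of $\log\|Df|_{E^c}\|$, the center arc from $x$ to $w$ has iterates of length at most $Ce^{-\eps n}$ for $k\le n$, provided $n$ is large. So $d(f^kx,f^kz)\le Ce^{-\eps n}$ for $k\le n$.

If also $y\in\cP^k(x)$, then $f^iy$ and $f^iz$ are within twice the diameter of $\cP$ for $i<k$. By induction they remain in the same local unstable leaf, and $f^ky\in\cF^u_{r/2}(f^kz)$. Hence, for large $n$ and all $k\le n$, the $f^k$-image of an atom of $\cC_n\vee\cP^k$ that meets $G_n$ intersects at most $C_0$ atoms of $\eta_j$. It follows that, for every $N$,
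\begin{align*}
H_\mu(f^{-k}\cP^N\mid\cC_n\vee\cP^k)
&\le H_\mu(\cP^N\mid\eta_j)+H_\mu(f^{-k}\eta_j\mid\cC_n\vee\cP^k)\\
&\le H_\mu(\cP^N\mid\eta_j)+\log C_0+\mu(M\setminus G_n)\log\#\eta_j .
\end{align*}
Take $n$ a multiple of $N$, sum over $k=0,N,\dots,n-N$, add $H_\mu(\cC_n)$, divide by $n$ and let $n\to\infty$. We get
$$
h_\mu(f,\cP)\le3\eps\dim M+\frac1N\big(H_\mu(\cP^N\mid\eta_j)+\log C_0\big).
$$
Let $\eps\to0$, then $j\to\infty$, then $N\to\infty$. By \eqref{eq.HHW}, $h_\mu(f,\cP)\le h^u(\mu)$. Since $\cP$ can be arbitrarily fine, $h_\mu(f)=h^u(\mu)$.

If $\mu$ is carried by an $su$-section, restrict all partitions to it. Then $w=x$ for nearby points $x$ and $y$, so the same proof works with $G_n$ equal to the whole section.
\end{proof}

\begin{corollary}\label{c.states}
An ergodic maximal measure is a $u$-state if $\lambda^c\le0$, and an $s$-state if $\lambda^c\ge0$. It is both if it is carried by an $su$-section.
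\end{corollary}

\section{Maps with a neutral measure}\label{s.neutral}

Call an ergodic measure \emph{neutral} if it is both a $u$-state and an $s$-state. This section is devoted to the following result.

\begin{proposition}\label{p.neutral}
Let $f\in\QI(M)$ be oriented, with no $su$-section, and let $\mu$ be neutral. Then $\mu$ is the only maximal measure and $\lambda^c(\mu)=0$. There is a non-zero invariant center measure $\ell$ without atoms whose support is contained in $\supp\mu$. If there is no global section, then $\ell$ has no gaps.
\end{proposition}

\subsection{Mean length of center arcs}

For a center arc $J$, put
$$
\cL^\pm(J)=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}|f^{\pm k}(J)|
$$
when the limit exists. These quantities are additive and $f$-invariant. If $J'$ is the image of $J$ by a stable holonomy, then $|f^k(J)|-|f^k(J')|\to0$ as $k\to+\infty$, because the arcs have bounded length and holonomies are continuous. Thus $\cL^+$ is invariant under stable holonomies. Likewise, $\cL^-$ is invariant under unstable ones. Call $J$ \emph{regular} if both limits exist and are equal.

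Identify the universal cover of $\cF^c(x)$ with $\RR$ by $t\mapsto\phi_t(x)$. Then $f^n$ induces increasing homeomorphisms $F^n_x$ of $\RR$ that fix $0$. The conditional measures of $\mu$ in flow boxes fit together into leafwise Radon measures $\mu^c_x$ on $\RR$. They are defined almost everywhere up to a constant factor, have $0$ in their supports, and $(F_x)_*\mu^c_x$ is proportional to $\mu^c_{f(x)}$.

\begin{lemma}\label{l.regular}
For $\mu$-almost every $x$ and $\mu^c_x$-almost every $t$, the arc between $x$ and $\phi_t(x)$ is regular.
\end{lemma}

\begin{proof}
Let $I_R(x)=\{t:|F^n_x(t)|\le R\text{ for all }n\in\ZZ\}$. These compact intervals satisfy $F_x(I_R(x))=I_R(f(x))$. By \eqref{eq.QI} they exhaust $\RR$, and $I_L(x)\supset[-1,1]$. Normalize the leafwise measures by $\mu^c_x(I_L(x))=1$. Then $(F_x)_*\mu^c_x=\mu^c_{f(x)}$, and the invariant function $\mu^c_x(I_R(x))$ is almost everywhere equal to a finite constant. So the invertible map $(x,t)\mapsto(f(x),F_x(t))$ preserves the finite measure
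$$
\int\delta_x\times\big(\mu^c_x|_{I_R(x)}\big)\,d\mu(x).
$$
By the ergodic theorem, the forward and backward time averages of $|t|$ exist and agree almost everywhere. Let $R\to\infty$.
\end{proof}

\subsection{An invariant center measure}

\begin{lemma}\label{l.product}
In every long box, $\mu=\int\mu_y\,d(m^u\times m^s)(y)$, where $\mu_y$ is a measure on the fiber over $y\in U\times S$. There is a set $Y$ of full measure such that the stable and unstable holonomies between fibers over $Y$ preserve the class of $\mu_y$. For almost every $y$, the measure $\mu_y$ charges every arc of length $L_1$.
\end{lemma}

\begin{proof}
The projection of an unstable graph to $U$ is locally a $cs$-holonomy. Use coordinates in which these graphs are horizontal. By Propositions~\ref{p.reference}(c) and~\ref{p.states}(b), $\mu$ is then equivalent to a product $m^u|_U\times\theta$, where $\theta$ is a finite measure on $S\times\RR$. So the class that $\mu$ induces on $U\times S$ is a product with first factor $m^u$. Moreover, outside a null set of fibers, the classes of the conditional measures are invariant under unstable holonomies. The same reasoning applies to the stable graphs, and shows that the second factor is $m^s$. This proves the first two claims.

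By Fubini's theorem, choose the base point $y_0=(a_0,b_0)\in Y$ with $(a_0,b)\in Y$ for almost every $b$. Then $\mu_y$ is equivalent to $(\Psi_y)_*\mu_{y_0}$ for almost every $y$. Since $m^u\times m^s$ has full support, $\supp\mu$ meets each fiber exactly in $\Psi_y(\supp\mu_{y_0})$. The last claim now follows from Proposition~\ref{p.GM}(a).
\end{proof}

In the rest of this section, ``almost every fiber'' refers to $m^u\times m^s$. We put $T=2L_1+L$.

\begin{lemma}\label{l.ell}
There is an invariant center measure $\ell$ that gives mass at least $1$ to every closed arc of length $T$. On almost every fiber, its support is contained in $\supp\mu_y$.
\end{lemma}

\begin{proof}
Fix a long box. On almost every fiber, $\mu_y$ is a multiple of the leafwise measure. By Lemma~\ref{l.regular}, $\mu_y\times\mu_y$-almost every pair of points bounds a regular arc. So there is a non-decreasing function $\rho_y$, defined $\mu_y$-almost everywhere and unique up to an additive constant, such that
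$$
\rho_y(t')-\rho_y(t)=\cL^+([t,t'])=\cL^-([t,t'])\quad\text{for almost all } t<t'.
$$
Let $\ell_y$ be the Stieltjes measure of the function
$$
t\mapsto\operatorname*{ess\,sup}_{t'<t}\rho_y(t'),
$$
where the essential supremum refers to $\mu_y$. This function is finite, by the last claim of Lemma~\ref{l.product}, and it is locally constant outside $\supp\mu_y$. Every closed arc of length $T$ contains $\mu_y$-typical points more than $L$ apart. The mean length between two such points is at least $1$, so the arc has $\ell_y$-measure at least $1$.

Stable holonomies preserve $\cL^+$, and unstable ones preserve $\cL^-$. Both preserve the order and, outside a null set of fibers, the class of $\mu_y$. Hence both preserve $\ell_y$, outside a null set of fibers. For a typical base point $y_0$, the continuous family $\bar\ell_y=(\Psi_y)_*\ell_{y_0}$ therefore coincides with $\ell_y$ almost everywhere. By continuity, it is invariant under all stable and unstable holonomies in the box, and the lower bound on closed arcs holds on all fibers.

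The definition of $\ell_y$ involves only the oriented leaf, the class of its leafwise measure, and the mean lengths. So, on a center-saturated set of full $\mu$-measure, it does not depend on the box or on the fiber representing the leaf, and it is preserved by $f$. Such a set contains almost every fiber of every long box, and so it is dense. By continuity, the families $\bar\ell_y$ agree with each other and define an invariant center measure.
\end{proof}

The measure $\ell$ has no atoms. Otherwise, for a suitable $c>0$, its atoms of mass at least $c$ would form an $su$-section. Consequently the $\ell$-measure of an arc is a continuous function of the arc.

\subsection{Uniqueness}

For $0\le\eps<1$, let $\gamma_\eps(x)\le 2T$ be the length of the center arc formed by the points at $\ell$-distance at most $\eps$ from $x$. Thus $\gamma_0(x)$ is the length of the gap containing $x$, if there is one, and $\gamma_\eps$ decreases to $\gamma_0$ as $\eps\to0$.

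\begin{lemma}\label{l.nogap}
$\gamma_0=0$ at $\mu$-almost every point.
\end{lemma}

\begin{proof}
Suppose that $\kappa=\int\gamma_0\,d\mu>0$. Since $f$ permutes the gaps, the ergodic theorem shows that almost every point lies in a gap $J$ with $\cL^+(J)=\kappa$. On a typical fiber, the union of these gaps is dense in $\supp\mu_y$, which contains the support of $\ell$. Finitely many gaps form a closed set of $\ell$-measure zero. So an arc of length $T$ must meet, and hence contain, infinitely many of them. They are disjoint, so the time averages of the length of this arc tend to infinity. This contradicts \eqref{eq.QI}.
\end{proof}

If $\lambda^c(\mu)\neq0$, then almost every point has a center neighborhood whose forward or backward iterates shrink to length zero. This neighborhood has $\ell$-measure zero, contrary to Lemma~\ref{l.nogap}. Hence $\lambda^c(\mu)=0$.

Next we show that \emph{every} point $z$ of a typical fiber is in $\Basin(\mu)$. Fix $\eps=1/j$ with $j\geq2$. As the support of $\ell$ lies in $\supp\mu_y$, there is a point $x\in\Basin(\mu)$ at $\ell$-distance at most $\eps$ from $z$ for which the time averages of $\gamma_\eps$ converge to $\int\gamma_\eps\,d\mu$. By the invariance of $\ell$,
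$$
\limsup_n\frac1n\sum_{k=0}^{n-1}d(f^kx,f^kz)\le\lim_n\frac1n\sum_{k=0}^{n-1}\gamma_\eps(f^kx)=\int\gamma_\eps\,d\mu .
$$
The right-hand side tends to zero with $\eps$, by Lemma~\ref{l.nogap}. Thus $z\in\Basin(\mu)$.

The basin is $s$-saturated, so it contains the whole slice $\{a\}\times S\times\RR$ for $m^u$-almost every $a\in U$. Hence it has full $m^u$-measure in every unstable leaf, and $\mu$ is the only ergodic $u$-state. By symmetry it is the only ergodic $s$-state. Corollary~\ref{c.states} shows that it is the only maximal measure.

\subsection{Gaps and global sections}

It remains to show that a gap forces a global section. If one leaf has a gap then all leaves do, by holonomy invariance and connectedness.

In a long box, let $G_0$ be a primitive of $\ell$ on the base fiber. It is continuous and non-decreasing. Let $\Theta_y$ be the composition of the four holonomies around the rectangle with opposite corners $y_0$ and $y$. It preserves $\ell$, so $G_0\circ\Theta_y=G_0+\Delta(y)$, where $\Delta$ is continuous and $\Delta(y_0)=0$. The set of values that $G_0$ takes on gaps is non-empty, countable and invariant under translation by $\Delta(y)$. So $\Delta$ takes countably many values, and therefore vanishes.

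It follows that $G_0\circ\Psi_y^{-1}$ is a continuous function on the long box that is constant on stable and unstable graphs, and whose increments along fibers are given by $\ell$. Two local functions with these properties differ by a locally constant function. They can thus be continued to a function $G$ on the universal cover of $M$, whose periods define a class in $H^1(M;\RR)$ and which satisfies $G\circ\phi_T-G\ge1$.

We finish by the method of Schwartzman \cite{Sc}. Add to $G$ a small linear combination of lifts of maps $M\to\RR/\ZZ$, so that the periods become rational and $G\circ\phi_T-G\ge1/2$. The average $\frac1T\int_0^TG\circ\phi_t\,dt$ has the same periods, and its derivative along the flow is at least $1/(2T)$. An integer multiple of it descends to a map $M\to\RR/\ZZ$ that is strictly increasing along center leaves. Any level set is a global section. This completes the proof of Proposition~\ref{p.neutral}.

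\section{Proof of Theorem~\ref{main.structure}}

\subsection{Neutral case}

Suppose that $f$ has a neutral measure. Then so does $g=\hat f^2$, namely an ergodic component of the lift, and $g$ has no $su$-section. By Proposition~\ref{p.neutral}, $g$ has a unique maximal measure $\hat\mu$, with zero exponent. So the same is true for $f$.

By uniqueness, $\hat\mu$ is preserved by $\hat f$ and by the deck group. Sum the finitely many images of $\ell$ under the group that they generate. This gives a non-zero invariant center measure for $f$, without atoms, whose support is $su$-saturated and contained in the support of the maximal measure. That support is all of $M$ if $f$ is accessible. By Proposition~\ref{p.neutral}, it is also all of $M$ if there is no global section. Thus (a) holds.

\subsection{Hyperbolic case}

Now suppose that there is no neutral measure. By Proposition~\ref{p.states}(d) and Corollary~\ref{c.states}, no ergodic maximal measure has zero exponent, and the ergodic $u$-states are exactly the ergodic maximal measures with negative exponent.

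\begin{lemma}\label{l.hopf}
For every ergodic $u$-state $\mu$ there is an open set $V_\mu$ that meets $\supp\mu$ and is disjoint from the support of every other ergodic $u$-state.
\end{lemma}

\begin{proof}
Since $\lambda^c(\mu)<0$, almost every point has a center neighborhood whose forward iterates shrink to length zero. Saturating it by stable leaves, we see that almost every $x$ has a center-stable neighborhood contained in $\Basin(\mu)$. So there are $r>0$ and a subset $E\subset\supp\mu$ of an unstable plaque such that $m^u(E)>0$ and $\cF^{cs}_r(x)\subset\Basin(\mu)$ for all $x\in E$.

Let $V_\mu$ be a small neighborhood of a point in the support of $m^u|_E$. By Proposition~\ref{p.reference}(c), $\Basin(\mu)$ has positive $m^u$-measure in the unstable leaf of every point of $V_\mu$. Let $\mu'$ be an ergodic $u$-state with $\mu'(V_\mu)>0$. By Proposition~\ref{p.states}(b), $\Basin(\mu')$ has full $m^u$-measure in one of these leaves. So $\mu'=\mu$.
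\end{proof}

Let $K\subset\supp\mu$ be non-empty, compact, invariant and $u$-saturated. It carries an ergodic $u$-state $\mu'$, by Proposition~\ref{p.states}(c), and $V_{\mu'}$ meets $\supp\mu$. Hence $\mu'=\mu$ and $K=\supp\mu$. So the supports of ergodic $u$-states are minimal, and distinct states have distinct supports. By Proposition~\ref{p.states}(b) and~(c), every minimal set is such a support.

Suppose there were infinitely many ergodic $u$-states $\mu_n$. A subsequence of their supports converges, in the Hausdorff topology, to a compact invariant $u$-saturated set. That set carries an ergodic $u$-state $\mu$. Then $V_\mu$ meets infinitely many of the supports, which is impossible. The same arguments apply to $s$-states, so (b) holds.

\section{Proof of Theorem~\ref{main.continuity}}

Let $f_n\to f$ in $\QI(M)$, and let $h=h_{top}(f)$. By Lemma~\ref{l.growth} there is $c>0$ such that every set $f^N(\cF^u_{1/2}(x))$ contains at least $ce^{Nh}$ points at mutual leaf distance at least $5$. Fix $N$ large. Unstable leaves depend continuously on the point and on the diffeomorphism. So, for large $n$, the image under $f_n^N$ of every unit unstable ball of $f_n$ contains at least $ce^{Nh}$ unit unstable balls at mutual distance at least $2$. Iterating, and using Proposition~\ref{p.states}(d), we get $h_{top}(f_n)\ge h+N^{-1}\log c$. Hence $\liminf_nh_{top}(f_n)\ge h$.

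Let $\mu_n$ be a $u$-state of $f_n$, and pass to any subsequence along which $\mu_n$ converges to some $\mu$. Partial entropy is jointly upper semi-continuous in the diffeomorphism and the measure \cite{Y}. So, along this subsequence,
$$
h\le\limsup_nh_{top}(f_n)=\limsup_nh^u(f_n,\mu_n)\le h^u(f,\mu)\le h .
$$
Thus the topological entropy is continuous, and $\mu$ is a $u$-state of $f$.

On $\cD$, the proof of Theorem~\ref{main.structure} shows that $\Gamma^-(f)$ is the only $u$-state of $f$. Hence $\Gamma^-$ is continuous, and so is $\Gamma^+$ by symmetry.

\section{Proofs of Theorems~\ref{main.dichotomy} and~\ref{main.transitive}}\label{s.AB}

\subsection{The dichotomy}

Let $f$ be as in Theorem~\ref{main.dichotomy}. It has no $su$-section, since that would lift to a global section. By Proposition~\ref{p.GM}(b), applied on $\hat M$, each strong foliation has a unique minimal set. So $f$ has only one minimal compact invariant $u$-saturated set, and only one $s$-saturated one. Theorem~\ref{main.dichotomy} now follows from Theorem~\ref{main.structure}.

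\begin{proof}[Proof of Corollary~\ref{c.examples}]
In both cases $f\in\QI(M)$; see \cite[Sections~2 and~3]{GM}, and \cite{BB} for the existence of $\cF^{cs}$ and $\cF^{cu}$ in case (i). On non-toral 3-dimensional nilmanifolds, the hypotheses of (i) follow from the classification in \cite{HP}.

In case (i), a global section would give a map to the circle with non-zero degree on the fibers. By the Gysin sequence, the real Euler class would vanish. If $f$ is isometric type, then all fibers have the same $\ell$-length, by holonomy invariance, and $f$ acts isometrically on them.

In case (ii), a global section would make $\varphi$ orbit equivalent to a suspension. Suppose that $f$ is isometric type. The $\ell$-length of the arc $\varphi_{[0,\tau(x)]}(x)$ is continuous in $x$. It is constant on each orbit, because $f$ acts on the orbit preserving $\ell$. By transitivity it is constant. After rescaling $\ell$, the map $f$ is the time-one map of the flow with unit $\ell$-speed.
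\end{proof}

\subsection{Transitive maps without $su$-sections}

In the next two subsections we use an observation that goes back to Brin \cite{Br}. Let $O$ be an invariant open set. If $x\in O$ is forward recurrent, then every point of $\cF^s(x)$ has an iterate in $O$, and so $\cF^s(x)\subset O$. Likewise, $\cF^u(x)\subset O$ if $x\in O$ is backward recurrent. Hence:
\begin{itemize}
\item[(R)] if the points that are both forward and backward recurrent are dense, then the closure of every invariant open set is $su$-saturated.
\end{itemize}
We then say that $f$ has \emph{dense recurrence}. This holds for transitive maps, and for the maps $g$ obtained from them as in Section~\ref{ss.orientation}.

\begin{lemma}\label{l.twosets}
Let $f\in\QI(M)$ be oriented, with dense recurrence. If there are two disjoint non-empty compact invariant $u$-saturated sets $A_1$ and $A_2$, then $f$ has an $su$-section.
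\end{lemma}

\begin{proof}
As in \cite{GM}, let $W$ be the union of the open oriented center arcs that start in $A_1$, end in $A_2$, and avoid both sets. Let $O$ be the interior of $W$; it is invariant. The sets $A_1$ and $A_2$ are a positive distance apart, and each meets every arc of length $L_1$. So, on any fiber of a long box, $W$ is a non-empty locally finite union of intervals, with lengths and mutual distances bounded below.

The intersection of $A_i$ with the fiber over $y$ depends upper semi-continuously on $y$. By Baire's theorem, both intersections are continuous at some point $y_0$. Then the intervals of $W$ vary continuously at $y_0$. So $\overline O$ meets the fiber over $y_0$ in the closure $E$ of the union of these intervals. By (R), $\overline O$ is $su$-saturated, and hence equal to $U\times S\times E$ in the coordinates $\Psi$. Its boundary is $U\times S\times\partial E$, where $\partial E$ is non-empty and locally finite. This holds in every long box, so the boundary of $\overline O$ is an $su$-section.
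\end{proof}

Let $f$ be as in Theorem~\ref{main.transitive}. By Lemma~\ref{l.minimal}, $f\in\QI(M)$. Suppose that $f$ has no $su$-section. Lemma~\ref{l.twosets}, applied to $\hat f^2$, shows that $f$ has only one minimal compact invariant $u$-saturated set. The same holds for $s$-saturated sets. Theorem~\ref{main.structure} then gives part (b), and in particular at most two ergodic maximal measures.

\subsection{Transitive maps with $su$-sections}

Let $N$ be an $su$-section. We count separately the maximal measures on $N$ and on its complement.

\begin{lemma}\label{l.onsection}
Each $f$-orbit of connected components of $N$ carries at most one ergodic maximal measure.
\end{lemma}

\begin{proof}
Such a measure $\mu$ is neutral, by Corollary~\ref{c.states}. Its support is $su$-saturated, hence open and closed in $N$, and so it is the whole orbit of components. For a $\mu$-typical point $x$, the set $\cF^s_{loc}(\cF^u_{loc}(x))$ is a neighborhood of $x$ in $N$. In that neighborhood, $\Basin(\mu)$ has full $m^u$-measure on every unstable plaque. Any other ergodic maximal measure on this orbit of components is a $u$-state that charges the neighborhood, so it equals $\mu$.
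\end{proof}

Suppose for the moment that $f$ is oriented, and let $V$ be a connected component of $M\setminus N$. It is a union of open center arcs with ends in $N$ and length at most $L_1$, which we call \emph{segments}. Holonomies map segments to segments and preserve their order. By connectedness, any two segments of $V$ are related by a composition of holonomies. The lower endpoint defines a continuous map $\pi$ from $V$ onto a component of $N$, and so does the upper endpoint.

\begin{proposition}\label{p.chamber}
Let $f\in\QI(M)$ be oriented, with dense recurrence. If $f(V)=V$ and $V$ contains no $su$-section, then $V$ carries at most one maximal measure.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $O\subset V$ be non-empty, open, invariant and $s$-saturated. Suppose that, with each of its points, $O$ contains all higher points of the same segment. We claim that $O=V$.

By (R), the set $\overline O\cap V$ is $su$-saturated. So either it is all of $V$, or it has a lowest point in every segment. In the second case these lowest points form an $su$-section contained in $V$, which is excluded. Thus $O$ is dense in $V$.

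Given $y\in V$, take a point $y'$ slightly below it, and a backward recurrent point $x\in O$ very close to $y'$. The leaf $\cF^u(x)$ is contained in $O$. It crosses $\cF^{cs}_{loc}(y)$ near $y'$, hence below $\cF^s_{loc}(y)$. So $O$ meets $\cF^s_{loc}(y)$, and therefore contains $y$. This proves the claim. It also holds with ``higher'' replaced by ``lower''.

\emph{Step 2.} Let $\mu$ be an ergodic maximal measure on $V$. Replacing $f$ by $f^{-1}$ if necessary, we may assume that it is a $u$-state. Write $B=\Basin(\mu)$. Let $X$ be the set of points of $V$ in whose unstable leaf $B$ has full $m^u$-measure, and let $W=\bigcup_{x\in X}\cF^s(x)$. Both sets are non-empty and invariant.

Every $w\in W$ lies in the image of a continuous local section $\sigma$ of $\pi$ with values in $W$, such that $\sigma(y)\in B$ for $m^u$-almost every $y$ in each unstable plaque of its domain. Indeed, after iterating forward we may assume that $w\in\cF^s_{loc}(x)$ for some $x\in X$. Then we take the section whose image is $\cF^s_{loc}(\cF^u_{loc}(x))$. It has the required property because $B$ is $s$-saturated and $cs$-holonomies preserve null sets.

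It follows that the set of points of $V$ lying strictly above some point of $W$, in the same segment, is open. By Step~1 it equals $V$. The same is true with ``below''. So $V$ is covered by countably many regions, each bounded by two such local sections. Hence there is a Borel set $Y\subset\pi(V)$, null in every unstable leaf, such that every point of $V\setminus\pi^{-1}(Y)$ lies between two points of $B$ in its segment.

\emph{Step 3.} A point that lies between two points $x,x'\in B$ of a segment is itself in $B$. To see this, let $\beta(z)$ be the length of the arc from $\pi(z)$ to $z$. This function is bounded and continuous on $V$, and $\mu(V)=1$. So its time averages at $x$ and at $x'$ both converge to $\int\beta\,d\mu$. The length of $f^k([x,x'])$ is $|\beta(f^kx')-\beta(f^kx)|$, and the sign of the difference does not depend on $k$. Hence $\cL^+([x,x'])=0$, and all points of $[x,x']$ have the same time averages. Thus $V\setminus\pi^{-1}(Y)\subset B$.

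\emph{Step 4.} Let $\mu'$ be any ergodic maximal measure on $V$. It is a $u$-state or an $s$-state. The map $\pi$ commutes with $f$ and acts on strong plaques by holonomies along the center, so it preserves the classes of $m^u$ and $m^s$. Hence $\pi_*\mu'$ is a state of the same kind, and in particular an ergodic maximal measure. It is carried by $N$, so it is a $u$-state by Corollary~\ref{c.states}. Therefore $\pi_*\mu'(Y)=0$. This gives $\mu'(B)=1$, that is, $\mu'=\mu$.
\end{proof}

We can now finish the proof of Theorem~\ref{main.transitive}. Let $f$ be transitive and have an $su$-section $N$. Then $f$ permutes the finitely many components of $M\setminus N$ cyclically. The boundary of each consists of at most two components of $N$, as one sees in $\hat M$. So the components of $N$ form at most two orbits. If $f$ is oriented they form a single orbit, because each is the lower boundary of exactly one component of $M\setminus N$.

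The union of two $su$-sections is an $su$-section. By the previous paragraph we may therefore choose $N$ maximal, so that $M\setminus N$ contains no $su$-section. By Lemma~\ref{l.onsection}, $N$ carries at most two ergodic maximal measures, and at most one if $f$ is oriented.

Let $V$ be a component of the preimage of $M\setminus N$ in $\hat M$, and let $g$ be an even iterate of $\hat f$ that fixes $V$. Then $g$ and $V$ satisfy the hypotheses of Proposition~\ref{p.chamber}. A maximal measure of $f$ on $M\setminus N$ is determined by the normalized restriction of its lift to $V$, and this restriction is a maximal measure of $g$. So there is at most one such measure.

In all, $f$ has at most three ergodic maximal measures, and at most two if it is oriented. The proof of Theorem~\ref{main.transitive} is complete.

\end{document}
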